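\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\V}{\mathcal V_f}
\newcommand{\F}{\mathcal P_f}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Wulff shapes as equilibrium figures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choksi, Neumayer and Topaloglu asked whether a Wulff shape is optimal, or even critical, for the Riesz energy built from its own gauge. We answer this question for every norm on the plane and every Riesz exponent: criticality forces the Wulff shape to be an ellipse. In every dimension, and with no symmetry assumption, we prove that a smooth uniformly convex Wulff shape other than a centered ellipsoid is critical for at most finitely many exponents. Finally, we show that rigidity fails for power laws outside the Riesz range, by constructing planar Wulff shapes that are not ellipses and are the unique equilibrium figures for a power of their own gauge.
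\end{abstract}

\maketitle

\section{Introduction}

In Gamow's liquid drop model, a single shape is extremal for both of the competing energies: at fixed volume, the ball has the least perimeter and the greatest Riesz energy. This coincidence makes it possible for the ball to be an exact minimizer of their sum. It is the minimizer for small masses \cite{KM,FFMMM}, and Chodosh and Gianocca \cite{CG} recently proved that in the three-dimensional Coulomb case it is the minimizer whenever there is one.

This article concerns the fate of that coincidence in an anisotropic medium. Let $f:\R^n\to[0,\infty)$ be a \emph{surface tension}, that is, a convex, positively one-homogeneous function vanishing only at the origin. Its dual and its Wulff shape are
\[
f_*(x)=\max_{\nu\in\Sp^{n-1}}\frac{x\cdot\nu}{f(\nu)},\qquad K=\{f_*<1\}.
\]
We call $f$ \emph{smooth elliptic} if it is smooth away from the origin and $\nabla^2f(\nu)$ is positive definite on $\nu^\perp$. In that case $\pa K$ is smooth and has positive principal curvatures. For $\alpha\in(0,n)$ set
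\[
\F(E)=\int_{\pa^*E}f(\nu_E)\,d\mathcal H^{n-1},\qquad
\V(E)=\int_E\int_E\frac{dx\,dy}{f_*(x-y)^\alpha}.
\]
Choksi, Neumayer and Topaloglu \cite{CNT} proposed the fully anisotropic liquid drop problem
\begin{equation}\label{drop}
\inf\big\{\F(E)+\V(E)\ \big|\ |E|=m\big\},
\end{equation}
together with the anisotropic form of Poincar\'e's problem of equilibrium figures,
\begin{equation}\label{figure}
\sup\big\{\V(E)\ \big|\ |E|=|K|\big\}.
\end{equation}
If $K$ is an ellipsoid centered at the origin, both problems are linear images of their Euclidean versions. For every other $f$, it was left open in \cite{CNT} whether the Wulff shape solves \eqref{drop} for small $m$, whether it solves \eqref{figure}, and whether it is a critical point at all. The concluding section of that paper singles out \eqref{figure} as a fundamental open problem. The obstacle is that symmetrization with respect to $K$ does not satisfy the Riesz rearrangement inequality \cite{VS}.

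The three questions are governed by the potential
\[
v_\alpha(x)=\frac12\int_K\Big(f_*(x-y)^{-\alpha}+f_*(y-x)^{-\alpha}\Big)\,dy .
\]
We say that $K$ is \emph{$\alpha$-critical} if $v_\alpha$ is constant on $\pa K$.

\subsection{Rigidity for Riesz interactions}
Our main result settles these questions for norms on the plane. It covers the whole range of exponents, and requires neither regularity nor closeness to the Euclidean norm.

\begin{theorem}\label{thm:plane}
Let $n=2$, let $\alpha\in(0,2)$, and let $f$ be an even surface tension. The following are equivalent.
\begin{itemize}
\item[(i)] $K$ is $\alpha$-critical.
\item[(ii)] $K$ is a maximizer of \eqref{figure}.
\item[(iii)] $K$ is an ellipse.
\end{itemize}
If $f$ is smooth elliptic, they are also equivalent to the following statement.
\begin{itemize}
\item[(iv)] For some $m>0$, a dilation of $K$ is a minimizer of \eqref{drop}.
\end{itemize}
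\end{theorem}

In arbitrary dimension, and for surface tensions that need not be even, we obtain the same answer outside a finite set of exponents.

\begin{theorem}\label{thm:finite}
Let $n\ge2$ and let $f$ be a smooth elliptic surface tension whose Wulff shape is not an ellipsoid centered at the origin. Then $K$ is $\alpha$-critical for at most finitely many $\alpha\in(0,n)$. For all other $\alpha\in(0,n)$, the set $K$ is not a maximizer of \eqref{figure}, and no dilation of $K$ is a minimizer of \eqref{drop}.
\end{theorem}

In the equation ``$v_\alpha$ is constant on $\pa K$'' the unknown body occurs twice, as the domain of integration and inside the kernel. It is an Euler--Lagrange equation only with respect to the first occurrence. Symmetrizing the domain and the kernel together increases the energy, but this does not contradict criticality. Nor does the kernel have the reflection symmetries needed for moving planes.

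We use rearrangement only to bound the \emph{value} of the constant: among critical bodies of a given area, it is largest for ellipses. The main work is to contradict this bound, after placing $K$ in a suitable linear position. For $\alpha\le1$ we use John's position and prove a sharp inequality in the opposite direction: the average of $v_\alpha/|K|$ over the contact points is \emph{smallest} for ellipses (Proposition~\ref{prop:john}). For $\alpha\ge1$ we use Lewis' position, in which the gauge has no second harmonic. There we test the equation against the logarithm of the gauge, and show that the spectral gap between the first and fourth harmonics absorbs all nonlinear terms, for every convex body.

Theorem~\ref{thm:finite} is proved by analytic continuation in $\alpha$. If there are infinitely many critical exponents, then the distribution of anisotropic distances seen from a boundary point does not depend on that point. The largest distances then determine $K$.

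\subsection{Failure of rigidity for other power laws}
The proof of Theorem~\ref{thm:plane} depends on explicit constants, and one might hope for a soft argument valid for all monotone kernels. There is none, since the conclusion is false in that generality.

\begin{theorem}\label{thm:example}
There are exponents $\beta$ arbitrarily close to $12$, and even surface tensions $f$ on $\R^2$, with the following properties. The Wulff shape $K$ has a $C^3$ boundary with positive curvature, it is not an ellipse, and up to translations it is the unique minimizer of
\[
\inf\Big\{\int_E\int_Ef_*(x-y)^\beta\,dx\,dy\ \Big|\ |E|=|K|\Big\}.
\]
\end{theorem}

\begin{remark}[\emph{Earlier work}]
For an anisotropic perimeter with \emph{isotropic} repulsion, the role of the Wulff shape was studied in \cite{CNT,MT,BCT}. The closest relative of \eqref{figure} is the anisotropic fractional isoperimetric problem of Ludwig \cite{Lu}. As the order tends to one, her perimeters converge to a surface energy whose Wulff shape is in general different from the unit ball of the norm; see also Kreuml \cite{Kr} for unconditional norms. Meyer, Reisner and Schmuckenschl\"ager \cite{MRS} proved that a symmetric convex body is an ellipsoid if, for some $t>0$, the volume $|K\cap(x+tK)|$ depends only on $f_*(x)$. The last step in the proof of Theorem~\ref{thm:finite} is in the spirit of their argument.
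\end{remark}

\begin{remark}[\emph{What is not proved}]
When $n\ge3$, or when $f$ is not even, we do not show that the finite set in Theorem~\ref{thm:finite} is empty. We also do not identify the maximizers of \eqref{figure} when they differ from $K$.
\end{remark}

\medskip
\noindent{\bf Outline of the article.}

\noindent -- Section~\ref{sec:prelim} contains the Euler--Lagrange condition, two Fourier computations, and the bound on the critical constant.

\noindent -- Sections~\ref{sec:plane}, \ref{sec:finite} and \ref{sec:example} contain the proofs of Theorems~\ref{thm:plane}, \ref{thm:finite} and \ref{thm:example}.

\noindent -- Section~\ref{sec:open} lists open problems.

\noindent -- The appendix verifies three elementary inequalities.

\section{Preliminaries}\label{sec:prelim}

Throughout, $B$ is the open Euclidean unit ball.

\subsection{Criticality of optimal Wulff shapes}\label{subsec:crit}
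Criticality is preserved when $K$ is replaced by an invertible linear image, with the gauge changed accordingly.

If $K$ maximizes \eqref{figure}, then it is $\alpha$-critical. Indeed, $v_\alpha$ is continuous. Suppose that $v_\alpha(x)<v_\alpha(x')$ for some $x,x'\in\pa K$. Remove from $K$ a set of measure $\e$ near $x$, and add a set of measure $\e$ near $x'$. This increases $\V$ by at least $2\e\big(v_\alpha(x')-v_\alpha(x)\big)-o(\e)$, a contradiction.

Next, suppose that $f$ is smooth elliptic and that $rK$ minimizes \eqref{drop}. The anisotropic mean curvature of $rK$ is $(n-1)/r$, so the Euler--Lagrange equation says that $(n-1)/r+2r^{n-\alpha}v_\alpha$ is constant on $\pa K$. Again $K$ is $\alpha$-critical.

\subsection{Fourier multipliers in the plane}\label{subsec:fourier}
In the rest of this section, $n=2$ and $f$ is even. We write
\[
p=2-\alpha,\qquad \om_\theta=(\cos\theta,\sin\theta),\qquad h(\theta)=f_*(\om_\theta),\qquad \rho=1/h,
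\]
so that $\rho$ is the radial function of $K$. We also set $d(\psi)=2|\sin(\psi/2)|$, so that $d(\theta-\phi)=|\om_\theta-\om_\phi|$. The mean of a function $w$ over $[0,2\pi]$ is $\av w$, its Fourier coefficients are $\hat w_k$, and $\|w\|_2^2=\av{w^2}$. In particular, $|K|=\pi\av{\rho^2}$. The formulas of this subsection hold for all real $\alpha<2$.

Polar coordinates centered at $\om_\theta$ give
\begin{equation}\label{c}
c(\theta):=\frac1\pi\int_Bf_*(\om_\theta-y)^{-\alpha}\,dy=\frac1p\,\big\langle|2\cos(\theta-\cdot)|^p\rho^\alpha\big\rangle .
\end{equation}
Thus $c$ is obtained from $\rho^\alpha$ by multiplying the harmonic of even order $k$ by a number $\gamma_k$. The classical Fourier expansion of $|\cos|^p$ gives
\begin{equation}\label{gamma}
\gamma_0=\frac{\Gamma(p)}{\Gamma(1+p/2)^2},\qquad \gamma_{k+2}=\frac{p-k}{p+k+2}\,\gamma_k .
\end{equation}

Set $a_k=2\av{(1-\cos k\psi)\,d(\psi)^{-\alpha}}$. By Parseval's identity, every Lipschitz function $w$ on the circle satisfies
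\begin{equation}\label{parseval}
\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{(w(\theta)-w(\phi))^2}{d(\theta-\phi)^\alpha}\,d\theta\,d\phi=\sum_{k\in\mathbb Z}a_{|k|}|\hat w_k|^2 .
\end{equation}
We have $a_{k+1}-a_k=2\av{d^{p-1}\sin((k+\frac12)\psi)}$. Integrating the derivative of $d^p\sin k\psi$ over $(0,2\pi)$ yields $(2k+p)(a_{k+1}-a_k)=(2k-p)(a_k-a_{k-1})$. Hence
\begin{equation}\label{a}
a_1=\av{d^p}=p\gamma_0,\qquad a_{k+1}-a_k=r_1\cdots r_k\,a_1,\qquad r_k:=\frac{2k-p}{2k+p}.
\end{equation}

\subsection{An upper bound for the critical constant}

\begin{lemma}\label{lem:upper}
Let $\alpha\in(0,2)$. If $v_\alpha=\lambda$ on $\pa K$, then $\lambda\le\gamma_0|K|$.
\end{lemma}

\begin{proof}
Both sides scale like area, so we may assume that $|K|=\pi$. Ordering the pairs $(x,y)$ according to their gauge and using homogeneity, we find
\[
\V(K)=2\int_K\int_{f_*(x)K}\frac{dy\,dx}{f_*(x-y)^\alpha}=2\lambda\int_Kf_*(x)^p\,dx=\frac{4\pi\lambda}{2+p}.
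\]
The same identity holds for the disk and the Euclidean norm, with $\lambda$ replaced by $\pi\gamma_0$. The symmetric decreasing rearrangement of $f_*^{-\alpha}$ is $|x|^{-\alpha}$. The Euclidean Riesz rearrangement inequality \cite[Theorem 3.7]{LL} therefore gives $\V(K)\le\int_B\int_B|x-y|^{-\alpha}\,dx\,dy$, which is the claim.
\end{proof}

\section{Planar surface tensions: the Proof of Theorem \ref{thm:plane}}\label{sec:plane}

In this section $n=2$ and $f$ is even.

\subsection{John's position and the range $0<\alpha\le1$}
By John's theorem \cite[Theorem 3.1]{Ba}, after a linear change of variables we have $B\subset K$, and there is an even probability measure $\mu$ on $\pa B\cap\pa K$ such that
\begin{equation}\label{john}
\int(x\cdot\om)^2\,d\mu(x)=\frac12\qquad\text{for all }\om\in\Sp^1.
\end{equation}
At a contact point $x$, the tangent line to $B$ supports $K$. Hence
\begin{equation}\label{slab}
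|x\cdot\om_\theta|\le1/\rho(\theta)\qquad\text{for all }x\in\pa B\cap\pa K\text{ and all }\theta.
\end{equation}
Together, \eqref{john} and \eqref{slab} give $1\le\rho\le\sqrt2$.

\begin{proposition}\label{prop:john}
Let $0<\alpha\le1$, and let $K$ and $\mu$ be as above. Then
\[
\int v_\alpha\,d\mu\ge\gamma_0|K|,
\]
with equality only if $K=B$.
\end{proposition}

\begin{proof}
We split the integral defining $v_\alpha$ into the parts over $B$ and over $K\setminus B$. By \eqref{slab}, $|x\cdot\om_\theta|^p\ge(x\cdot\om_\theta)^2\rho(\theta)^\alpha$ for $\mu$-a.e.\ $x$. So \eqref{c} and \eqref{john} give
\begin{equation}\label{inner}
\begin{aligned}
\frac1\pi\int\!\!\int_B\frac{dy\,d\mu(x)}{f_*(x-y)^{\alpha}}
&=\gamma_0+\frac1p\Big\langle(\rho^\alpha-1)\int|2x\cdot\om_\theta|^p\,d\mu(x)\Big\rangle\\
&\ge\gamma_0+\frac{2^{p-1}}p\av{\rho^\alpha(\rho^\alpha-1)}.
\end{aligned}
\end{equation}

On $K\setminus B$ we use $f_*\le|\cdot|$. Let $y=\sqrt s\,\om$ with $s>1$ and $\om\in\Sp^1$. The quantity $|x-y|^{-\alpha}+|x+y|^{-\alpha}$ is a power series in $(x\cdot\om)^2$ with nonnegative coefficients, and so is convex in that variable. Since $\mu$ is even, Jensen's inequality and \eqref{john} yield
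\[
\int\frac{d\mu(x)}{|x-y|^\alpha}\ge\Psi(s):=\frac12\Big[\big(1+s+\sqrt{2s}\big)^{-\alpha/2}+\big(1+s-\sqrt{2s}\big)^{-\alpha/2}\Big].
\]
Integrating over $K\setminus B$ and adding \eqref{inner}, we obtain
\[
\frac1\pi\Big(\int v_\alpha\,d\mu-\gamma_0|K|\Big)\ge\av{\Phi(\rho^2)},
\]
where
\begin{equation}\label{Phi}
\Phi(S):=\frac{2^{p-1}}p\big(S^\alpha-S^{\alpha/2}\big)+\int_1^S\big(\Psi(s)-\gamma_0\big)\,ds .
\end{equation}
Now $\Phi(1)=0$, and $\Phi>0$ on $(1,2]$ by Lemma~\ref{lem:A1}. This proves the proposition.
\end{proof}

\subsection{Lewis' position and the range $1\le\alpha<2$}
For more singular kernels we use a different normalization, which goes back to Lewis \cite{Le}. Write $\bar h=\av h$ and $\sigma=\|h-\bar h\|_2$.

\begin{lemma}\label{lem:lewis}
After a linear change of variables, the following hold:
\begin{gather}
\bar h=\frac{2\sqrt2}\pi,\qquad\frac1{\sqrt2}\le h\le1,\qquad\hat h_k=0\quad\text{for }1\le|k|\le3,\label{L1}\\
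\big(h(\theta)-h(\phi)\big)^2\le d(\theta-\phi)^2\big(1-h(\theta)h(\phi)\big),\label{L2}\\
\av{\rho^2}\le1.305,\qquad2\av{\log\rho}\ge0.21.\label{L3}
\end{gather}
\end{lemma}

\begin{proof}
The function $A\mapsto\av{f_*(A\om_\theta)}$ is proper on $SL_2(\R)$, so we may assume that it is minimized at the identity. For a.e.\ $\theta$ we have $\nabla f_*(\om_\theta)=h\,\om_\theta+h'\om_{\theta+\pi/2}$. Differentiating along $A=\operatorname{diag}(e^t,e^{-t})$ gives
\[
0=\av{h\cos2\theta-h'\sin2\theta}=3\av{h\cos2\theta}.
\]
The same holds in rotated coordinates, so $\hat h_{\pm2}=0$. The odd coefficients vanish because $f_*$ is even.

Every norm on the plane has the form $f_*(z)=\int|z\cdot\om_\phi|\,d\nu(\phi)$ for a finite measure $\nu\ge0$. After a dilation, $\nu$ has mass $\sqrt2$, which gives the value of $\bar h$. The second harmonic of $|\cos|$ is not zero, so that of $\nu$ vanishes. This means that $\int(\om_\theta\cdot\om_\phi)^2\,d\nu(\phi)=1/\sqrt2$. It follows that $h\ge1/\sqrt2$, and by the Cauchy--Schwarz inequality that $h\le1$. This proves \eqref{L1}.

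Since $f_*\le|\cdot|$, the norm $f_*$ is $1$-Lipschitz, and so $h^2+h'^2\le1$ a.e. Thus $\chi=\arccos h$ is $1$-Lipschitz on the circle. With $\chi_\pm=\frac12(\chi(\theta)\pm\chi(\phi))$, we get
\[
|h(\theta)-h(\phi)|=2|\sin\chi_-|\sin\chi_+\le d(\theta-\phi)\sin\chi_+,\qquad h(\theta)h(\phi)\le\cos^2\chi_+ .
\]
This is \eqref{L2}.

By \eqref{L1} we have $\av{h'^2}\ge16\sigma^2$. Averaging $h^2+h'^2\le1$ therefore gives $17\sigma^2\le1-8/\pi^2$, so $\sigma^2\le0.01115$. In the identity
\[
\frac1{h^2}=\frac1{\bar h^2}-\frac{2(h-\bar h)}{\bar h^3}+\frac{2h+\bar h}{h^2\bar h^3}\,(h-\bar h)^2,
\]
the last fraction is decreasing in $h$ and is less than $6.35$ at $h=1/\sqrt2$. Hence $\av{\rho^2}\le\pi^2/8+6.35\cdot0.01115<1.305$. Finally, Jensen's inequality gives $2\av{\log\rho}\ge\log(\pi^2/8)>0.21$.
\end{proof}

\begin{proposition}\label{prop:lewis}
Let $1\le\alpha<2$, and let $K$ be normalized as in Lemma~\ref{lem:lewis}. If $K$ is $\alpha$-critical, then it is a disk.
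\end{proposition}

\begin{proof}
Let $v_\alpha=\lambda$ on $\pa K$, and set
\[
u=\log\rho,\qquad\zeta=\av u-u,\qquad q=2-\frac\alpha2 .
\]

\noindent{\it Step 1: The equation in polar coordinates.}
At the boundary point $\rho(\theta)\om_\theta$, we compare $K$ with the disk $\rho(\theta)B$. A splitting of this kind is used for nearly spherical sets in \cite{FFMMM}. Substituting $y=\rho(\theta)e^t\om_\phi$ in the region between the two sets gives
\begin{equation}\label{polar}
\frac\lambda\pi\,h(\theta)^p=c(\theta)+\frac1\pi\int_0^{2\pi}J(\theta,\phi)\,d\phi,
\end{equation}
where
\[
J(\theta,\phi)=\int_0^{u(\phi)-u(\theta)}G_{\theta\phi}(t)\,e^{qt}\,dt,\qquad
G_{\theta\phi}(t)=f_*\big(e^{-t/2}\om_\theta-e^{t/2}\om_\phi\big)^{-\alpha}.
\]
Since $u$ is Lipschitz, $|J(\theta,\phi)|\le C\,d(\theta-\phi)^{1-\alpha}$, which is integrable. We multiply \eqref{polar} by $\zeta$, average, and symmetrize:
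\begin{equation}\label{tested}
\frac\lambda\pi\av{\zeta h^p}-\av{\zeta c}=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}I(\theta,\phi)\,d\theta\,d\phi,
\end{equation}
where $I(\theta,\phi)=\zeta(\theta)J(\theta,\phi)+\zeta(\phi)J(\phi,\theta)$.

\medskip
\noindent{\it Step 2: A lower bound for the right-hand side.}
We claim that
\begin{equation}\label{pair}
I(\theta,\phi)\ge1.089\,\frac{(h(\theta)-h(\phi))^2}{d(\theta-\phi)^\alpha}.
\end{equation}
We may assume that $\Delta:=u(\phi)-u(\theta)>0$. Write $d=d(\theta-\phi)$, and set
\[
P=\rho(\theta)\rho(\phi)\in[1,2],\qquad\kappa=q(\log P-0.21)<1 .
\]
Since $f_*$ is even, $G_{\phi\theta}(-t)=G_{\theta\phi}(t)$. Therefore
\[
I(\theta,\phi)=\int_0^\Delta G_{\theta\phi}(t)\Big[\Delta\cosh qt+\big(\zeta(\theta)+\zeta(\phi)\big)\sinh qt\Big]\,dt .
\]
By \eqref{L3}, $\zeta(\theta)+\zeta(\phi)\ge-\kappa/q$. Hence at $t=\tau\Delta$, with $\tau\in[0,1]$, the bracket is at least $\Delta(1-\kappa\tau)>0$. Here we used $\sinh x\ge x$ if $\kappa\le0$, and $\sinh x\le x\cosh x$ if $\kappa>0$.

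Next, by \eqref{L2},
\[
4\sinh^2(\Delta/2)=P\big(h(\theta)-h(\phi)\big)^2\le(P-1)\,d^2 .
\]
Since $f_*\le|\cdot|$ and $\sinh$ is convex on $[0,\infty)$, it follows that
\[
G_{\theta\phi}(\tau\Delta)\ge\big(d^2+4\sinh^2(\tau\Delta/2)\big)^{-\alpha/2}\ge d^{-\alpha}\big(1+(P-1)\tau^2\big)^{-\alpha/2}.
\]
Finally, $\Delta\le\frac12\log2$ implies that $\Delta^2\ge0.99\cdot4\sinh^2(\Delta/2)$. Altogether,
\[
I(\theta,\phi)\ge0.99\,\frac{(h(\theta)-h(\phi))^2}{d^\alpha}\;P\int_0^1\frac{1-\kappa\tau}{(1+(P-1)\tau^2)^{\alpha/2}}\,d\tau ,
\]
and \eqref{pair} follows from Lemma~\ref{lem:A2}.

By \eqref{a}, the sequence $a_k$ is increasing. So \eqref{pair}, \eqref{parseval} and \eqref{L1} show that the right-hand side of \eqref{tested} is at least
\begin{equation}\label{M}
1.089\,M(\alpha)\,a_1\sigma^2,\qquad M(\alpha):=\frac{a_4}{a_1}=1+r_1+r_1r_2+r_1r_2r_3 .
\end{equation}

\medskip
\noindent{\it Step 3: An upper bound for the left-hand side.}
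For $b\in[-2,1]$, let $\ell_b(\theta)$ be the mean of $s^{b-1}$ over the interval with endpoints $h(\theta)$ and $\bar h$. Then
\[
h^b-\bar h^b=b\,\ell_b\,(h-\bar h),\qquad\log h-\log\bar h=\ell_0\,(h-\bar h).
\]
By \eqref{L1}, $\ell_{-2}=(h+\bar h)/(2h^2\bar h^2)\le2$. H\"older's inequality and the bound $h\le1$ now give
\begin{equation}\label{ell}
1\le\ell_b\le2^{(1-b)/3}.
\end{equation}
The function $\zeta$ has mean zero and differs from $\log h$ by a constant, so $\|\zeta\|_2\le2^{1/3}\sigma$. By Lemma~\ref{lem:upper} and \eqref{L3}, $\lambda/\pi\le1.305\,\gamma_0$. Consequently
\begin{equation}\label{first}
\frac\lambda\pi\av{\zeta h^p}\le1.305\,\gamma_0\cdot2^{1/3}\sigma\cdot p\,2^{(1-p)/3}\sigma=1.305\cdot2^{\alpha/3}a_1\sigma^2 .
\end{equation}

It remains to estimate $\av{\zeta c}$. By \eqref{gamma} and \eqref{a},
\[
\gamma_2=\frac{a_1}{4-\alpha},\qquad|\gamma_k|\le\frac{\alpha\,a_1}{(4-\alpha)(6-\alpha)}\quad\text{for }k\ge4 .
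\]
Let $\Pi$ be the projection onto the harmonics of order two. Since $\Pi h=0$, we may subtract any constant from $\ell_b$ when computing $\Pi(\ell_b(h-\bar h))$. Subtracting the midpoint of the range in \eqref{ell} gives
\[
\|\Pi\zeta\|_2\le\tfrac12(2^{1/3}-1)\sigma\le0.13\,\sigma,\qquad\|\Pi(\rho^\alpha)\|_2\le\tfrac12\alpha\sigma .
\]
For the higher harmonics we use $\|\rho^\alpha-\bar h^{-\alpha}\|_2\le\alpha\,2^{(1+\alpha)/3}\sigma$. Combining these bounds with \eqref{first}, we find that the left-hand side of \eqref{tested} is at most $R(\alpha)\,a_1\sigma^2$, where
\begin{equation}\label{R}
R(\alpha):=1.305\cdot2^{\alpha/3}+\frac{0.065\,\alpha}{4-\alpha}+\frac{\alpha^2\,2^{(2+\alpha)/3}}{(4-\alpha)(6-\alpha)}.
\end{equation}
By Lemma~\ref{lem:A3}, $R(\alpha)<1.089\,M(\alpha)$. Comparing with \eqref{M}, we conclude that $\sigma=0$, so $h$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
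By Section~\ref{subsec:crit}, each of (ii) and (iv) implies (i). Assume (i). If $\alpha\le1$, place $K$ in John's position. Lemma~\ref{lem:upper} forces equality in Proposition~\ref{prop:john}, so $K$ is a disk in that position. If $\alpha\ge1$, apply Proposition~\ref{prop:lewis}. In both cases we obtain (iii).

Conversely, assume (iii). A linear change of variables and a scaling reduce \eqref{figure} and \eqref{drop} to the Euclidean problems. Then (ii) is the Riesz rearrangement inequality, and (iv) is the minimality of disks of small mass \cite{KM}.
\end{proof}

\section{Smooth elliptic surface tensions: the Proof of Theorem \ref{thm:finite}}\label{sec:finite}

We use the following classical characterization of ellipsoids, due to Blaschke and Deicke; see \cite[Section 10.5]{Sch}. Let $K\ni0$ be a smooth convex body with outer unit normal $\nu(x)$ and positive Gauss curvature $\mathcal K(x)$. If $\mathcal K(x)/(x\cdot\nu(x))^{n+1}$ is constant on $\pa K$, then $K$ is an ellipsoid centered at the origin.

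\begin{proof}[Proof of Theorem~\ref{thm:finite}]
In view of Section~\ref{subsec:crit}, it suffices to assume that $K$ is $\alpha$-critical for infinitely many $\alpha\in(0,n)$, and to show that $K$ is a centered ellipsoid.

\medskip
\noindent{\it Step 1: Analytic continuation.}
For $x\in\pa K$ and a unit vector $\om$ with $\om\cdot\nu(x)<0$, let $L_x(\om)$ be the length of the chord of $K$ from $x$ in the direction $\om$. Polar coordinates give
\[
2(n-\alpha)\,v_\alpha(x)=\int_{\{\om\cdot\nu(x)<0\}}L_x(\om)^{n-\alpha}\big(f_*(\om)^{-\alpha}+f_*(-\om)^{-\alpha}\big)\,d\om .
\]
Since $K$ has an interior tangent ball at $x$, we have $C^{-1}|\om\cdot\nu(x)|\le L_x(\om)\le C$. The right-hand side is therefore holomorphic in the half-plane $\operatorname{Re}\alpha<n+1$. The critical exponents accumulate at a point of $[0,n]$, which lies inside this half-plane. By the identity theorem, $v_\alpha$ is constant on $\pa K$ for every real $\alpha<n$.

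Let $\mu_x$ be the sum of the images of Lebesgue measure on $K$ under the maps $y\mapsto f_*(x-y)$ and $y\mapsto f_*(y-x)$. This is a compactly supported measure on $[0,\infty)$ whose $k$-th moment is $2v_{-k}(x)$. Hence $\mu_x$ does not depend on $x\in\pa K$.

\medskip
\noindent{\it Step 2: Central symmetry.}
Let $g(\nu)=f(-\nu)/f(\nu)$ and $s=\max_{\Sp^{n-1}}g\ge1$. Since $f$ is the support function of $K$, for $x\in\pa K$ we have
\[
\max_{y\in\overline K}f_*(x-y)=\max_\nu\frac{x\cdot\nu+f(-\nu)}{f(\nu)},\qquad
\max_{y\in\overline K}f_*(y-x)=\max_\nu\frac{f(\nu)-x\cdot\nu}{f(\nu)}.
\]
Both quantities are at most $1+s$. The first equals $1+s$ if and only if $g(\nu(x))=s$, and the second if and only if $g(-\nu(x))=s$. In particular, the maximum of the support of $\mu_x$ equals $1+s$ for some $x\in\pa K$, and by Step 1 for all of them. Thus $g$ takes only the values $s$ and $1/s$. It takes both, because $g(-\nu)=1/g(\nu)$. The sphere is connected, so $s=1$ and $f$ is even.

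\medskip
\noindent{\it Step 3: The largest distances.}
Replacing $y$ by $-y$, we see that $\frac12\mu_x((2-\e,\infty))$ is the volume of
\[
Z_\e=\{y\mid f_*(y)<1,\ f_*(x+y)>2-\e\}.
\]
By strict convexity, $Z_\e$ shrinks to $x$ as $\e\to0$. Write $y=(1-r)x+z$ with $z\perp\nu(x)$, so that $dy=(x\cdot\nu(x))\,dr\,dz$. Let $Q$ be the restriction of $\nabla^2f_*(x)$ to $\nu(x)^\perp$. It is the second fundamental form of $\pa K$ divided by $x\cdot\nu(x)$. Locally uniformly in $t>0$,
\[
f_*(tx+z)=t+\frac{Q(z)}{2t}+o(|z|^2).
\]
So $Z_\e$ is described by $(\frac12+o(1))Q(z)<r<\e+(\frac14+o(1))Q(z)$, and for a dimensional constant $c_n>0$,
\[
\lim_{\e\to0}\frac{|Z_\e|}{\e^{(n+1)/2}}=c_n\frac{x\cdot\nu(x)}{\sqrt{\det Q}}=c_n\bigg(\frac{(x\cdot\nu(x))^{n+1}}{\mathcal K(x)}\bigg)^{1/2}.
\]
By Step 1, this limit does not depend on $x$. Hence $K$ is a centered ellipsoid.
\end{proof}

\section{Exceptional Wulff shapes: the Proof of Theorem \ref{thm:example}}\label{sec:example}

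We first obtain critical Wulff shapes by bifurcation from the disk, following Krasnosel'skii's degree argument \cite{Ks}. We then show that they are global minimizers by the displacement convexity method of McCann \cite{Mc}. The notation of Section~\ref{subsec:fourier} is used with $\alpha=-\beta$ and $p=2+\beta$, where $\beta\in[11,13]$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
\noindent{\it Step 1: A compact fixed point problem.}
Let $X$ be the space of even, $\pi/2$-periodic functions of class $C^2$. If $h=1+\eta$ with $\|\eta\|_X$ small, then $h''+h>0$. Thus $f_*(r\om_\theta)=rh(\theta)$ defines a norm, whose unit ball $K_h$ has positive curvature. Set
\[
W_h=f_*^\beta,\qquad U_h=W_h*\chi_{K_h}=W_1*\chi_{K_h}+(W_h-W_1)*\chi_{K_h}.
\]
Here $W_1=|x|^\beta$ is of class $C^{10}$. Extending $\eta$ homogeneously of degree zero, we have $W_h-W_1=\beta|x|^\beta\eta+O(\|\eta\|_X^2)$ in $C^2_{\rm loc}$. Moreover $|K_h\triangle B|=O(\|\eta\|_X)$, and $\nabla\chi_{K_h}$ is a measure of bounded mass. It follows that, on compact sets,
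\begin{equation}\label{U}
\|U_h-U_1\|_{C^3}=O(\|\eta\|_X),\qquad\|U_h-U_1-\dot U\|_{C^2}=O(\|\eta\|_X^2),
\end{equation}
where
\[
\dot U(x)=\beta\big((|\cdot|^\beta\eta)*\chi_B\big)(x)-\int_0^{2\pi}|x-\om_\phi|^\beta\eta(\phi)\,d\phi .
\]
The function $U_1$ is radial, and its radial derivative on $\pa B$ is $N=-2\pi\av{d^\beta\cos\psi}>0$. By the implicit function theorem, the equation
\[
U_h\big(\om_\theta/T_\beta(h)(\theta)\big)=t_h:=\av{U_h(\om_\cdot)}
\]
defines a function $T_\beta(h)\in X$ close to $1$. It depends continuously on $(\beta,h)$ and is bounded in $C^3$, so $T$ is a compact map. By \eqref{U},
\[
T_\beta(1+\eta)=1+\mathcal L_\beta\eta+O(\|\eta\|_X^2),\qquad
\mathcal L_\beta\eta(\theta)=\frac{\dot U(\om_\theta)-\av{\dot U(\om_\cdot)}}N .
\]

\medskip
\noindent{\it Step 2: Bifurcation.}
The operator $\mathcal L_\beta$ annihilates constants. For $k=4,8,12,\dots$, it multiplies $\cos k\theta$ by
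\[
\tau_k=\frac\pi N\big(\beta\gamma_k-2\av{d^\beta\cos k\psi}\big)=1+\frac\pi N\big(\beta\gamma_k+a_k-a_1\big).
\]
From \eqref{gamma} and \eqref{a} we compute
\[
\beta\gamma_4+a_4-a_1=\frac{6(p-2)(p-14)}{(p+2)(p+4)(p+6)}\,a_1 ,
\]
so $\tau_4-1$ has the sign of $\beta-12$. For $\beta=12$ and $k\ge8$, the same formulas give $a_k=\frac7{13}a_1$ and $0\le\beta\gamma_k\le\frac1{11}a_1$, so $\tau_k<1$. This persists for $\beta$ near $12$, since $\tau_k\to0$ uniformly in $\beta$ as $k\to\infty$.

The Leray--Schauder index of the fixed point $h=1$ is therefore $1$ for $\beta$ slightly less than $12$, and $-1$ for $\beta$ slightly greater. By homotopy invariance of the degree, there are pairs $(\beta,h)$ arbitrarily close to $(12,1)$ with $T_\beta(h)=h\ne1$.

Fix such a pair, and drop the subscript $h$. The function $h$ is of class $C^3$. It is not constant, because $T_\beta$ maps constants to $1$. So $K$ is invariant under the rotation by $\pi/2$ and is not a disk, and hence it is not an ellipse. Since $U$ is convex, equals $t$ on $\pa K$, and is smaller at the origin, we have $K=\{U<t\}$.

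\medskip
\noindent{\it Step 3: Global minimality.}
Let $E$ have finite energy and $|E|=|K|$. By Brenier's theorem (see \cite{Mc}), there is a convex function $\varphi$ whose gradient $S$ pushes Lebesgue measure on $K$ to Lebesgue measure on $E$, and $\det\nabla^2\varphi=1$ a.e.\ in $K$. In particular, $\Delta\varphi\ge2$ in $K$ in the sense of measures. Testing this inequality with $(t-\e-U)_+$ and letting $\e\to0$, we get
\[
\int_K\nabla U\cdot S\,dx\ge2\int_K(t-U)\,dx=\int_K\nabla U\cdot x\,dx .
\]
Since $W$ is convex and even,
\begin{align*}
\int_E\int_EW(x-y)\,dx\,dy&=\int_K\int_KW\big(S(x)-S(y)\big)\,dx\,dy\\
&\ge\int_K\int_KW(x-y)\,dx\,dy+2\int_K\nabla U\cdot(S-x)\,dx .
\end{align*}
The last term is nonnegative, so $K$ is a minimizer. As $W$ is strictly convex, equality forces $S(x)-S(y)=x-y$ for a.e.\ $(x,y)$. Then $E$ is a translate of $K$, up to a null set.
\end{proof}

\section{Open Problems}\label{sec:open}

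The first question is whether the finite set in Theorem~\ref{thm:finite} can be nonempty. By Theorem~\ref{thm:plane} it is empty for norms on the plane, and by Theorem~\ref{thm:example} a general proof would have to use the range of the exponent. Our estimates rely on the fact that a planar symmetric convex body is within a factor $\sqrt2$ of an ellipse, and we have not been able to close them in dimension three.

The second question concerns the actual maximizers of \eqref{figure}. We do not know whether they are convex and unique up to translation for every norm, even in the plane.

\appendix

\section{Three elementary inequalities}

\begin{lemma}\label{lem:A1}
If $0<\alpha\le1$, the function $\Phi$ in \eqref{Phi} is positive on $(1,2]$.
\end{lemma}

\begin{proof}
Let $\ell=\log S$. We have $2^{p-1}/p\ge\frac12e\log2>0.942$, and $e^{2x}-e^x\ge x+\frac32x^2$ for $x\ge0$. So the first term of $\Phi$ is at least $0.471\,\alpha\ell+0.353\,\alpha^2\ell^2$.

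Let $w(x)=e^{-x}-1+x\ge0$ and $x_\pm=\frac12\log(1+s\pm\sqrt{2s})$. Then
\[
\Psi(s)=1-\frac\alpha4\log(1+s^2)+\frac{w(\alpha x_+)+w(\alpha x_-)}2 .
\]
On $(0,\infty)$, the function $w$ is increasing and $w(x)/x^2$ is decreasing. Hence, for $s\ge1$,
\[
w(\alpha x_+)\ge\alpha^2\,w\big(\tfrac12\log(2+\sqrt2)\big)\ge0.155\,\alpha^2 .
\]
Also, $\log(1+s^2)\le\log2+s-1$ for $s\ge1$.

The Taylor series of $\log\Gamma$ at $2$ gives
\[
\log\gamma_0=\sum_{k\ge2}\frac{1-2^{1-k}}k\Big(\sum_{j\ge2}j^{-k}\Big)\alpha^k .
\]
So $\gamma_0-1$ is a power series in $\alpha$ with nonnegative coefficients, starting at order two. Its value at $\alpha=1$ is $4/\pi-1$. Therefore $\gamma_0\le1+0.2733\,\alpha^2$.

Collecting these bounds, we obtain $\Phi(S)\ge\alpha H(S)$, where
\[
H(S)=0.471\,\ell+0.353\,\alpha\ell^2-\Big(\frac{\log2}4+0.196\,\alpha\Big)(S-1)-\frac{(S-1)^2}8 .
\]
On $[1,2]$ we have $H''(S)=S^{-2}\big(0.706\,\alpha(1-\ell)-0.471\big)-\frac14<0$. Moreover $H(1)=0$ and $H(2)\ge0.028-0.027\,\alpha>0$. By concavity, $H>0$ on $(1,2]$.
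\end{proof}

\begin{lemma}\label{lem:A2}
Let $\alpha,P\in[1,2]$ and $\kappa=(2-\alpha/2)(\log P-0.21)$. Then
\[
P\int_0^1\frac{1-\kappa\tau}{(1+(P-1)\tau^2)^{\alpha/2}}\,d\tau\ge1.1 .
\]
\end{lemma}

\begin{proof}
Apply Jensen's inequality in the variable $\tau^2$, with respect to the positive weight $1-\kappa\tau$. The left-hand side is at least
\[
P\Big(1-\frac\kappa2\Big)\big(1+(P-1)\xi\big)^{-\alpha/2},\qquad\xi=\frac{1/3-\kappa/4}{1-\kappa/2}.
\]

If $\log P\le0.21$, then $\kappa\le\log P-0.21\le0$ and $\xi\le\frac12$. The expression is then at least $\frac{2P}{P+1}(1.105-\frac12\log P)$. This is a log-concave function of $\log P$, and it exceeds $1.104$ at both $\log P=0$ and $\log P=0.21$.

If $\log P\ge0.21$, then $\xi\le\frac13$, and the expression is at least $P(1-\frac\kappa2)(\frac{P+2}3)^{-\alpha/2}$. This is log-concave in $\log P$ and in $\alpha$ separately, so its minimum is attained at a corner of the parameter rectangle. At $(P,\alpha)=(e^{0.21},1)$, $(e^{0.21},2)$, $(2,1)$, $(2,2)$, its values exceed $1.18$, $1.14$, $1.104$, $1.13$, respectively.
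\end{proof}

\begin{lemma}\label{lem:A3}
The functions in \eqref{M} and \eqref{R} satisfy $R<1.089\,M$ on $[1,2]$.
\end{lemma}

\begin{proof}
We have $r_k=(2k-2+\alpha)/(2k+2-\alpha)$. Both $M$ and $R$ are sums of products of positive, nondecreasing, convex functions of $\alpha$, so both are convex. One computes $M(1)=\frac{176}{105}$, $M'(1)>1$ and $M(\frac32)=\frac{32}{13}$. The secant slope of $M$ on $[1,\frac32]$ exceeds $\frac32$. By convexity,
\[
M(\alpha)\ge\tfrac{176}{105}+(\alpha-1)\ \text{ on }[1,\tfrac32],\qquad
M(\alpha)\ge\tfrac{32}{13}+\tfrac32(\alpha-\tfrac32)\ \text{ on }[\tfrac32,2].
\]
Since $R$ is convex, it suffices to compare it with these affine functions at the endpoints. Multiplied by $1.089$, they exceed $1.82$ at $\alpha=1$, $2.36$ at $\alpha=\frac32$, and $3.49$ at $\alpha=2$. On the other hand, $R(1)<1.80$, $R(\frac32)<2.34$ and $R(2)<3.40$.
\end{proof}

\end{document}
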